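# Subsonic Euler flows with friction in ducts of arbitrary cross-section: stability without the S-Condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yuan and Zhao proved that a subsonic Fanno flow is stable under three-dimensional perturbations of the inlet data and the exit pressure. They assumed a spectral "S-Condition" and a periodic cross-section, and their solution loses one derivative. We prove stability of every subsonic Fanno flow, with no spectral assumption and, in the periodic case, no loss of derivatives. We also treat ducts with solid walls and arbitrary smooth cross-section, under nonsymmetric perturbations of the wall. There the solution is Hölder continuous up to the exit. We show that it need not be $C^1$, even for smooth, compactly supported perturbations.

## 1. Introduction

### 1.1 The problem

Write points as $(x,y)\in\mathbb R\times\mathbb R^2$ and the velocity as $u=(u^0,u')$. The operators $\nabla$, div and curl act on the two cross variables. We write $\partial=(\partial_x,\nabla)$, and Div is the three-dimensional divergence. Let

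$$p=e^s\rho^\gamma,\qquad \gamma>1,\qquad n=\frac{\gamma}{\gamma-1},\qquad E=\frac{|u|^2}{2}+\frac{np}{\rho}.$$

In a duct with $0<x<L$ we study

$$
\begin{aligned}
\operatorname{Div}(\rho u)&=0,\\
\operatorname{Div}(\rho u\otimes u)+\partial p&=-\mu\rho(u^0)^2\,(1,0,0),\\
\operatorname{Div}(\rho Eu)&=-(1-\vartheta)\mu\rho(u^0)^3.
\end{aligned}\tag{1}
$$

Here $\vartheta\in[0,1]$ is fixed. The case $\vartheta=0$ is the system of Yuan and Zhao [16], and $\vartheta=1$ is the classical adiabatic Fanno model. We require $u$ to be tangent to the wall, and impose

$$E=E_0,\quad s=s_0,\quad u'=u_0'+u^0w_0\quad\text{at }x=0,\qquad p=p_1\quad\text{at }x=L.\tag{2}$$

Taking $w_0=0$ prescribes the tangential velocity, as in [16]. Taking $u_0'=0$ prescribes the flow angles, as in [11].

### 1.2 Known results

**With friction.** The best result I know for this problem is that of Yuan and Zhao [16, Theorem 2.1], which builds on Liu, Xu and Yuan [9]. There $\vartheta=0$, $\mu>0$ is constant, and the cross-section is the torus $\mathbb T^2$. If the background satisfies the S-Condition, small $C^{3,\alpha}$ perturbations of the data give a solution with $p\in C^{3,\alpha}$ and $u,E,s\in C^{2,\alpha}$. The S-Condition serves to exclude a kernel of the linearized problem, and is verified only outside an unspecified countable set of values of $\mu$. Their paper on shocks [17] assumes a similar condition.

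**Without friction.**

- Weng [11] solved the isentropic flow-angle problem near shear flows in a rectangular duct, using reflection. He conjectured that these boundary conditions are well posed in three dimensions, and left general cross-sections and general nozzles open.
- Chen and Xie [3] and Weng and Xin [12] also treat rectangular ducts. In [12] all unknowns have the same regularity.
- Weng and Yao [14] treat straight cylinders with any smooth simply connected section, near a uniform flow. They prescribe the mass flux at both ends, rather than the exit pressure.
- Related transonic results concern straight ducts [4], rectangular ducts with an external force [15], and periodic annular domains [13].

### 1.3 Setting

**Reduced variables.** Put

$$V=(q,v)=\frac{u}{\sqrt{2E}},\qquad t=|V|^2,\qquad P=\frac{p}{(1-t)^{n}}=\Big(\frac En\Big)^ne^{-(n-1)s}.$$

Thus $P$ is the total pressure, and the Mach number satisfies $M^2=2(n-1)t/(1-t)$. The data determine $P_0=(E_0/n)^ne^{-(n-1)s_0}$ and $v_0=u_0'/\sqrt{2E_0}$.

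We let $\mu=\mu(x,y,t)$, defined on $[0,L]\times\mathbb R^2\times[0,1]$, depend on position and Mach number. Define

$$w=\frac vq,\qquad b=\frac{1-t}{2nq},\qquad \eta=(1-\vartheta)\mu q^2,\qquad \ell=2n\mu q^2\Big(1+\frac{\vartheta t}{1-t}\Big).\tag{3}$$

**Ducts.** Let $\Omega=(0,L)\times\Sigma$. There are two cases.

- *Periodic case.* Here $\Sigma=\mathbb T^2$ and all data are periodic in $y$. Everything concerning the wall is omitted, and $\Omega_\phi$ means $\Omega$.
- *Walled case.* Here $\Sigma\subset\mathbb R^2$ is a bounded connected smooth domain, possibly with holes, with outer normal $\nu$. Fix a smooth function $\bar\phi$ that is negative in $\Sigma$, positive outside $\bar\Sigma$, constant outside a compact set, and has $\nabla\bar\phi=\nu$ on $\partial\Sigma$. The duct is
$$\Omega_\phi=\{0<x<L,\ \phi(x,y)<0\},\qquad \phi(0,\cdot)=\bar\phi.$$

Our only compatibility assumption makes the prescribed inflow tangent to the wall:

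$$u_0'\cdot\nu=0,\qquad \partial_x\phi(0,\cdot)+w_0\cdot\nu=0\qquad\text{on }\partial\Sigma.\tag{4}$$

A *classical solution* has $\rho,p>0$, is continuous on $\bar\Omega_\phi$, and is $C^1$ on $\bar\Omega_\phi\cap\{x<L\}$.

**Norms.** Let $0<\alpha<\beta<1$, $\kappa=1+\alpha-\beta<1$, and $\Omega^\delta=\bar\Omega\cap\{x\le L-\delta\}$. Following [7], set

$$\|f\|_{X^{\alpha,\beta}}=\sup_{0<\delta\le L/2}\delta^\kappa\|f\|_{C^{1,\alpha}(\Omega^\delta)},\qquad \|f\|_{Z^{\alpha,\beta}}=\sup_{0<\delta\le L/2}\delta^\kappa\|f\|_{C^{\alpha}(\Omega^\delta)}.$$

The same definitions apply on $\Omega_\phi$. Functions in $X^{\alpha,\beta}$ are $C^\beta$ on the closed duct (Lemma 5). We write $X_*=X^{\alpha/2,\alpha}$.

**Backgrounds.** A background is a smooth solution of (1) on $\bar\Omega$, with $\bar u^0>0$, $\bar u'=0$ and $\bar M<1$, of one of two types.

- **(F) Fanno flow.** The solution depends only on $x$, the coefficient $\bar\mu=\bar\mu(x,t)$ is smooth, and
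$$\ell_q\ge0\quad\text{on }[0,L].\tag{5}$$
Here $\ell_q(x)$ is the derivative of $q\mapsto\ell$ at $\bar q(x)$, computed with $\mu=\bar\mu$ and $t=q^2$. We define $\eta_q$ in the same way.
- **(S) Shear flow.** Here $\bar\mu=0$ and $\bar p$ is constant. The functions $\bar u^0,\bar\rho$ depend only on $y$, and are extended smoothly beyond $\bar\Sigma$.

Condition (5) is automatic if $\bar\mu$ is a nonnegative constant or a nonnegative function of $x$. More generally, it holds if $\bar\mu\ge0$ and $t\bar\mu$ is nondecreasing in $t$.

### 1.4 New results

**Theorem 1.** *In the walled case let $k=1$ and $X=X^{\alpha,\beta}$. In the periodic case let $k\ge1$ and $X=C^{k,\alpha}$. For every background there are $\varepsilon_0,r,C>0$ with the following property.*

*Let $E_0>0$, $s_0$, $u_0'$, $w_0$ belong to $C^{k,\alpha}(\bar\Sigma)$, and let $p_1\in C^{k,\alpha}(\mathbb R^2)$. Assume (4) and*

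$$\big\|\big(P_0-\bar P(0,\cdot),\,v_0,\,w_0,\,p_1-\bar p(L)\big)\big\|_{C^{k,\alpha}}+\|\mu-\bar\mu\|_{C^{k+3}}+\|\phi-\bar\phi\|_{C^5}\le\varepsilon\le\varepsilon_0.$$

*Then (1), (2) and the slip condition have a subsonic classical solution in $\Omega_\phi$. It satisfies $\rho,u,p\in X$, $E,s\in C^{k,\alpha}(\bar\Omega_\phi)$, and*

$$\|V-\bar V\|_X+\|p-\bar p\|_X+\|P-\bar P\|_{C^{k,\alpha}}\le C\varepsilon.\tag{6}$$

*It is the only classical solution with $\|V-\bar V\|_{X_*}\le r$. If in addition $\|E_0-\bar E(0,\cdot)\|_{C^{k,\alpha}}\le\varepsilon$, then*

$$\|(\rho-\bar\rho,\,u-\bar u)\|_X+\|(E-\bar E,\,s-\bar s)\|_{C^{k,\alpha}}\le C\varepsilon.\tag{7}$$

For existence and (6), $E_0$ and $s_0$ may vary by arbitrarily large amounts, provided $P_0$ stays near $\bar P(0,\cdot)$.

For $\vartheta=0$ and constant $\mu>0$ we have $\ell_q=4n\mu\bar q>0$. So Theorem 1 contains the following strengthening of the main theorem of [16].

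**Corollary 2.** *Take any subsonic Fanno flow of [16] in $(0,L)\times\mathbb T^2$, that is, any $\gamma>1$, $\mu>0$, $\bar M(0)\in(0,1)$ and $L$ below the choking length. Let $k\ge1$. If $(E_0,s_0,u_0',p_1)$ is within $\varepsilon\le\varepsilon_0$ of the background data in $C^{k,\alpha}$, there is a locally unique solution. All of $p,\rho,u,E,s$ are within $C\varepsilon$ of the background in $C^{k,\alpha}(\bar\Omega)$.*

With $\mu=0$, $u_0'=0$ and constant $s_0$, Theorem 1 settles the problem left open in [11] for all smooth cross-sections and all nozzles close to a cylinder, near subsonic shear flows.

The next theorem shows that the weight at the exit cannot be removed by requiring the perturbations to vanish near the edges.

**Theorem 3.** *Let $\Sigma$ be the unit disc and take any background of type (F). There is $g\in C_c^\infty(\Sigma)$ with the following property. Leave the wall, the friction and the inlet data unperturbed, and put $p_1=\bar p(L)e^{\epsilon g}$. For all small $\epsilon\ne0$, the solution of Theorem 1 has $p\notin C^1(\bar\Omega)$.*

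These results are perturbative. No uniformity of the constants is claimed as the exit becomes sonic.

**Method and credit.** The decoupling of $E$ from $(V,P)$ is the substitution principle of Munk and Prim [10]. We use Lagrangian coordinates to avoid derivative loss, in the spirit of Ebin and Marsden [6], together with a steady version of the Cauchy–Weber identities (see [2]). Two further observations drive the proof.

1. In suitable variables, each mode of the linearized problem solves a cooperative ODE system. This replaces the S-Condition.
2. The singularity at the exit is integrable along streamlines, so the flow map remains $C^{1,\alpha}$.

## 2. The reduced equations

Let $D=\partial_x+w\cdot\nabla$ and $\Pi=\log p=\log P+n\log(1-t)$.

**Lemma 4.** *For $C^1$ fields with $\rho,p,u^0>0$, system (1) is equivalent to*

$$D\log E=-2\eta,\qquad D\log P=-\ell,\tag{8}$$

$$D(\Pi-\log b)+\eta+\operatorname{div}w=0,\qquad Dv-\eta v+b\nabla\Pi=0.\tag{9}$$

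*Proof.* We have $p/\rho=E(1-t)/n$ and $\rho u^0=p/(b\sqrt{2E})$. The mass equation reads $D\log(\rho u^0)+\operatorname{div}w=0$. Given this, the energy equation is $D\log E=-2\eta$. Hence mass and energy together are equivalent to the first equations of (8) and (9).

The momentum equation then reads
$$\rho u^0Du+\partial p=-\mu\rho(u^0)^2(1,0,0).$$
Since $u^0>0$, it is equivalent to its transverse part together with its scalar product with $u$. With $u'=\sqrt{2E}\,v$, the transverse part is the second equation of (9). The scalar product is $D(Et)+Dp/\rho=-2\mu Eq^2$. Dividing by $E$ gives

$$t\,D\log E+\frac{1-t}{n}D\log P=-2\mu q^2,$$

which is $D\log P=-\ell$. ∎

## 3. Function spaces

Sections 3–6 apply to each of two scales of spaces on $\Omega$.

- *Weighted scale*, for either kind of $\Sigma$: $k=1$, $X=X^{\alpha,\beta}$, $Z=Z^{\alpha,\beta}$, $T=C^\beta(\bar\Sigma)$.
- *Plain scale*, for $\Sigma=\mathbb T^2$: $X=C^{k,\alpha}(\bar\Omega)$, $Z=C^{k-1,\alpha}(\bar\Omega)$, $T=C^{k,\alpha}(\Sigma)$.

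Points of $\Omega$ are now written $(x,a)$, and $If(x,a)=\int_0^xf(x',a)\,dx'$.

**Lemma 5.**

(a) *We have $C^{k,\alpha}\subset X\subset C^{k-1,\alpha}\subset Z$, and the middle inclusion is compact. The map $\partial:X\to Z$ is bounded. So are the traces $X\to C^{k,\alpha}(\bar\Sigma)$ at $x=0$ and $X\to T$ at $x=L$.*

(b) *Multiplication $C^{k-1,\alpha}\times Z\to Z$ is bounded, and $X$ is an algebra.*

(c) *The maps $I:Z\to C^{k-1,\alpha}(\bar\Omega)$ and $I:X\to C^{k,\alpha}(\bar\Omega)$ are bounded.*

(d) *The map $(h,U)\mapsto h\circ U$ is $C^1$ from $C^{k+3}\times X^N$ to $X$.*

*Proof.* Parts (a)–(c) are immediate in the plain scale, so consider the weighted one. If $\|f\|_Z\le1$, then
$$|f(L-\delta,a)-f(L-2\delta,a)|\le\delta^{\alpha-\kappa}=\delta^{\beta-1}.$$
Summing over dyadic scales gives

$$|f(x,a)|\le C(L-x)^{\beta-1}\|f\|_Z.\tag{10}$$

For $f\in X$, apply (10) to $\partial f$. To compare $f$ at two points a small distance $\delta$ apart, move both upstream by $\delta$ and join them there. This gives $X\subset C^\beta(\bar\Omega)$, and (a) and (b) follow.

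For $f\in Z$ we have $\|f(x,\cdot)\|_{C^\alpha}\le C(L-x)^{-\kappa}\|f\|_Z$, which is integrable in $x$. Together with (10), this gives $If\in C^\alpha(\bar\Omega)$. For $f\in X$, use $\partial If=(f,I\nabla f)$. This proves (c).

In either scale, the chain rule and (b) give $\|h\circ U\|_X\le C\|h\|_{C^{k+1}}$ for $U$ in a bounded set. Apply this to $h''$ in

$$h(U+H)-h(U)-h'(U)H=\int_0^1(1-\tau)\,h''(U+\tau H)[H,H]\,d\tau.$$

The remainder is $O(\|h\|_{C^{k+3}}\|H\|_X^2)$. Similarly, $h'(U)$ is locally Lipschitz in $U$. Since $h\circ U$ is linear in $h$, (d) follows. ∎

Let $\Gamma=[0,L]\times\partial\Sigma$, and define

$$X_0=\{f\in X:f(0,\cdot)=0\},\qquad W=\{f|_\Gamma:f\in X_0\},\qquad \mathcal F=\{F\in Z^2:\operatorname{curl}IF\in Z\}.$$

The curl is taken in distributions. We give $W$ the quotient norm, and $\mathcal F$ the norm $\|F\|_Z+\|\operatorname{curl}IF\|_Z$. These are Banach spaces.

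The space $\mathcal F$ is stable under multiplication by a smooth function $h(x)$ or $h(a)$. Indeed, in these two cases $\operatorname{curl}I(hF)$ equals, respectively,

$$h\operatorname{curl}IF-I(h'\operatorname{curl}IF),\qquad h\operatorname{curl}IF+\nabla h\wedge IF.$$

It follows that all our spaces are also preserved by smooth increasing changes of the variable $x$. Finally, set

$$\mathcal X=X\times X_0^2,\qquad \mathcal Y=Z\times\mathcal F\times W\times T.$$

## 4. Lagrangian formulation

We label streamlines by their inlet point $a$. The parameter $\mathsf d=(P_0,v_0,w_0,\mu,\phi)$ carries the norms of Theorem 1. It ranges near its background value $\bar{\mathsf d}$, in the closed affine subspace defined by $\phi(0,\cdot)=\bar\phi$ and (4), with $v_0$ in place of $u_0'$.

For small $(z,\tilde v)\in\mathcal X$, put

$$q=\bar q+z,\qquad v=v_0+qw_0+\tilde v,\qquad Y=a+Iw,\qquad \log P=\log P_0-I\ell.\tag{11}$$

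Here $w,b,\eta,\ell$ are given by (3) with $\mu=\mu(x,Y,t)$, and $\Pi=\log P+n\log(1-t)$. Derivatives are now taken in $(x,a)$, and $j=1,2$ is summed. Define

$$
\begin{aligned}
\mathcal N_1&=\partial_x(\Pi-\log b)+\eta+\operatorname{tr}\big(\nabla w\,(\nabla Y)^{-1}\big),\\
\mathcal N_2&=(\partial_xv^j-\eta v^j)\nabla Y^j+b\nabla\Pi,\\
\mathcal N_3&=\big(q\,(\partial_x\phi)(x,Y)+v\cdot(\nabla\phi)(x,Y)\big)\big|_\Gamma,\\
\mathcal N_4&=\Pi(L,\cdot)-\log\bar p(L).
\end{aligned}
$$

Under the substitution $y=Y(x,a)$, the operator $D$ becomes $\partial_x$. Thus $\mathcal N_1=\mathcal N_2=0$ is (9), and $\mathcal N_3=0$ is the slip condition. Also $\mathcal N(0,0;\bar{\mathsf d})=0$.

**Lemma 6.** *Near $(0,0;\bar{\mathsf d})$, $\mathcal N$ is a $C^1$ map into $\mathcal Y$.*

*Proof.* By Lemma 5, the quantities $w,b,\eta,\ell,\Pi\in X$ and $Y-a,\ \log P\in C^{k,\alpha}$ are $C^1$ functions of $(z,\tilde v;\mathsf d)$. So is $(\nabla Y)^{-1}\in C^{k-1,\alpha}$. Hence $\mathcal N_1,\mathcal N_2,\mathcal N_4$ are $C^1$ maps into $Z,Z^2,T$.

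From the function defining $\mathcal N_3$, subtract
$$q\,\partial_x\phi(0,a)+(v_0+qw_0)\cdot\nabla\bar\phi(a).$$
This vanishes on $\Gamma$ by (4), and the difference lies in $X_0$. So $\mathcal N_3$ is $C^1$ into $W$.

It remains to control $\operatorname{curl}I\mathcal N_2$. We have

$$\partial_x\nabla Y=\nabla w,\qquad b\nabla\Pi=b\nabla\log P-\frac{\nabla t}{2q},\qquad v^j\nabla w^j+\frac{\nabla t}{2q}=\nabla\frac tq.$$

Therefore

$$\mathcal N_2=\partial_x(v^j\nabla Y^j)-\eta v^j\nabla Y^j-\nabla(t/q)+b\nabla\log P.$$

For $C^1$ functions, $\operatorname{curl}(f\nabla h)=\nabla f\wedge\nabla h$ in distributions. Hence

$$\operatorname{curl}I\mathcal N_2=\nabla v^j\wedge\nabla Y^j-\operatorname{curl}v(0,\cdot)+I\big(\nabla b\wedge\nabla\log P-\nabla(\eta v^j)\wedge\nabla Y^j\big).$$

Each product has one factor in $Z$ and one in $C^{k-1,\alpha}$. By Lemma 5, the right side is a $C^1$ map into $Z$. ∎

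## 5. A model linear problem

Let $A,B\in C^\infty(\bar\Sigma)$ be positive, and put $\mathsf A=\operatorname{diag}(A,B,B)$. We use three standard facts.

**(E1) Schauder estimates** [1, 8]. Let $\pi\in H^1$ solve $\operatorname{Div}(\mathsf A\partial\pi-G)=0$, with $G\in C^{k-1,\alpha}$. Then $\pi$ is $C^{k,\alpha}$ in the interior. It is also $C^{k,\alpha}$ up to a smooth boundary portion on which $\pi=0$, or on which $\mathsf A\partial\pi-G$ has zero normal component. On smaller sets,
$$\|\pi\|_{C^{k,\alpha}}\le C(\sup|\pi|+\|G\|_{C^{k-1,\alpha}}).$$

**(E2) Neumann function.** Let $\mathcal O=(\mathbb R/4L\mathbb Z)\times\Sigma$. This is a torus, or is diffeomorphic to a smooth bounded domain in $\mathbb R^3$. For $G\in C^\alpha(\bar{\mathcal O})$, the solution of the conormal problem on $\mathcal O$ is, up to a constant,

$$\pi(\mathbf x)=\int_{\mathcal O}\partial_{\mathbf x'}N(\mathbf x,\mathbf x')\cdot G(\mathbf x')\,d\mathbf x',\qquad |\partial_{\mathbf x}^i\partial_{\mathbf x'}N|\le C|\mathbf x-\mathbf x'|^{-2-i}\quad(i=0,1).$$

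These bounds follow from the classical bound $|N|\le C|\mathbf x-\mathbf x'|^{-1}$ (see [5]) by local estimates in each variable.

**(E3) Planar div–curl estimate.** Let $v\in C^0(\bar\Sigma)$ have distributional divergence and curl in $C^{k-1,\alpha}$, and let $v\cdot\nu=0$. Then

$$\|v\|_{C^{k,\alpha}}\le C\big(\|\operatorname{div}v\|_{C^{k-1,\alpha}}+\|\operatorname{curl}v\|_{C^{k-1,\alpha}}+\|v\|_{C^0}\big).$$

This follows by decomposing $v$ using a Neumann potential, a Dirichlet stream function, and the finite-dimensional space of smooth tangent harmonic fields.

**Lemma 7.** *Let $G=(G^0,G')\in Z^3$, with $G^0(0,\cdot)=0$. There is exactly one $\pi\in X$ with $\pi(L,\cdot)=0$ and*

$$\int_\Omega(\mathsf A\partial\pi-G)\cdot\partial\chi=0\quad\text{for all }\chi\in C^\infty(\bar\Omega)\text{ with }\chi(L,\cdot)=0.\tag{12}$$

*Proof.* In the plain scale, use the Lax–Milgram theorem and (E1).

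In the weighted scale, extend functions to $\mathcal O$ evenly across $x=0$ and oddly across $x=L$. Extend $G$ with the parities of the gradient of such a function. Since $G^0(0,\cdot)=0$, the extension is $C^\alpha$ away from $\{x=\pm L\}$. Let $d$ be the distance to this set, and normalize $\|G\|_Z\le1$. By (10), $|G|\le Cd^{\beta-1}$. Hence, for every ball of radius $R$,

$$\int_{B_R\cap\mathcal O}|G|\le CR^{2+\beta}.\tag{13}$$

Suppose first that $G$ vanishes near $\{d=0\}$. The mean-zero solution $\pi$ of the conormal problem on $\mathcal O$ is $C^{1,\alpha}$. By uniqueness it has the stated parities. It therefore vanishes at $x=L$ and satisfies (12).

Take two points at distance $h$, and split the integral in (E2) into dyadic shells. By (13), the values of $\pi$ at these points differ by at most

$$C\sum_{R\le8h}R^{-2}R^{2+\beta}+Ch\sum_{R\ge h}R^{-3}R^{2+\beta}\le Ch^\beta,$$

where $R$ runs over dyadic numbers. In particular $|\pi|\le Cd^\beta$.

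Now rescale (E1) on the ball of radius $d/2$ about a point. On the concentric ball of radius $d/4$ we obtain

$$d\sup|\partial\pi|+d^{1+\alpha}[\partial\pi]_\alpha\le C\big(d^\beta+d\cdot d^{\beta-1}+d^{1+\alpha}d^{-\kappa}\big)\le Cd^\beta.$$

Thus $\|\pi\|_X\le C$.

For general $G$, cut it off at distance $1/j$ from $\{d=0\}$. By (10) these truncations are bounded in $Z$, and they converge to $G$ in $L^1$. The Arzelà–Ascoli theorem gives a limit $\pi\in X$ that satisfies (12) and vanishes at $x=L$.

For uniqueness, let $G=0$. The extension of $\pi$ lies in $W^{1,1}(\mathcal O)$. Folding a test function back onto $\Omega$ shows that $\int_{\mathcal O}\mathsf A\partial\pi\cdot\partial\chi=0$ for all $\chi\in C^\infty(\bar{\mathcal O})$. Given a smooth $f$ of mean zero, choose $\chi$ with $\operatorname{Div}(\mathsf A\partial\chi)=f$ and zero conormal derivative. Then $\int\pi f=0$. So $\pi$ is constant, and hence zero. ∎

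**Proposition 8.** *The operator*

$$\mathcal M(\pi,v)=\big(\operatorname{div}(Bv)-A\partial_x\pi,\ \ \partial_xv+\nabla\pi,\ \ v\cdot\nu|_\Gamma,\ \ \pi(L,\cdot)\big)$$

*is an isomorphism from $\mathcal X$ onto $\mathcal Y$.*

*Proof.* It is bounded, since $\operatorname{curl}I(\partial_xv+\nabla\pi)=\operatorname{curl}v$. It suffices to prove that it is bijective.

*Injectivity.* If $\mathcal M(\pi,v)=0$ and $\chi$ is as in (12), then

$$\int_\Omega\mathsf A\partial\pi\cdot\partial\chi=\int_\Omega\big(\operatorname{div}(Bv)\,\partial_x\chi-B\partial_xv\cdot\nabla\chi\big)=-\int_\Omega\partial_x(Bv\cdot\nabla\chi)=0.$$

Lemma 7 gives $\pi=0$. Then $\partial_xv=0$, so $v=0$.

*Reduction of the data.* Let $(f,F,h|_\Gamma,g)\in\mathcal Y$, with $h\in X_0$. Put $v^*=h\nabla\bar\phi\in X_0^2$. Let $J_\tau$ denote mollification in $a$ at scale $\tau$, after a Hölder extension to the plane. Using cutoffs in $x$, choose

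$$\pi^*=-x\,J_x\big(f(0,\cdot)/A\big)\ \text{ near }x=0,\qquad \pi^*=J_{L-x}\,g\ \text{ near }x=L.$$

The usual mollifier estimates give $\pi^*\in X$, with $A\partial_x\pi^*=-f$ at $x=0$ and $\pi^*(L,\cdot)=g$. After subtracting $\mathcal M(\pi^*,v^*)$, we may assume that $h|_\Gamma=0$, $g=0$ and $f(0,\cdot)=0$.

*Construction.* Let $\pi$ be given by Lemma 7 with $G=(-f,BF)$. Set
$$v=I(F-\nabla\pi)\in C^{k-1,\alpha}(\bar\Omega).$$
Then $\partial_xv+\nabla\pi=F$, $v(0,\cdot)=0$, and $\operatorname{curl}v=\operatorname{curl}IF\in Z$.

For $\psi\in C^\infty(\bar\Omega)$, insert $\chi=-\int_x^L\psi\,dx'$ in (12) and integrate by parts in $x$. This gives

$$\int_\Omega\big((A\partial_x\pi+f)\psi+Bv\cdot\nabla\psi\big)=0.$$

By continuity, $\operatorname{div}(Bv)=A\partial_x\pi+f$ and $v\cdot\nu=0$ hold weakly on every slice $x<L$.

*Regularity.* It remains to show that $v\in X^2$. In the plain scale, read $\kappa=0$ and $\Omega^\delta=\bar\Omega$ in what follows. By (E3) and $\partial_xv\in Z^2$,

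$$\sup_{x\le L-\delta}\|v(x,\cdot)\|_{C^{k,\alpha}}+\|\partial_xv\|_{C^{k-1,\alpha}(\Omega^\delta)}\le C\delta^{-\kappa}.$$

Only the Hölder continuity of $\nabla^kv$ in $x$ is missing. For $x,x'\le L-\delta$, let $H=v(x,\cdot)-v(x',\cdot)$. Interpolation gives

$$\|H\|_{C^k}\le C\|H\|_{C^{k-1,\alpha}}^{\alpha}\|H\|_{C^{k,\alpha}}^{1-\alpha}\le C\delta^{-\kappa}|x-x'|^\alpha.$$

Hence $v\in X_0^2$. ∎

## 6. The linearized problem is invertible

Let $\mathcal L$ be the derivative of $\mathcal N$ with respect to $(z,\tilde v)$ at $(0,0;\bar{\mathsf d})$. We write $v$ for $\tilde v$. The variations of $\log P$ and $\Pi$ are

$$\sigma=-I(\ell_qz),\qquad \pi=\sigma-z/\bar b.$$

Up to a constant, $\Pi-\log b=\log P+(n-1)\log(1-t)+\log q$. Its variation is $\sigma+mz$, where

$$m=(1-\bar M^2)/\bar q>0.$$

Since $\bar v=0$ and $\nabla\bar\Pi=0$, we obtain

$$
\begin{aligned}
\mathcal L_1&=\partial_x(\sigma+mz)+\eta_qz+\operatorname{div}(v/\bar q),&\qquad \mathcal L_3&=v\cdot\nu|_\Gamma,\\
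\mathcal L_2&=\partial_xv-\bar\eta v+\bar b\nabla\pi,& \mathcal L_4&=\pi(L,\cdot).
\end{aligned}
$$

**Proposition 9.** *For every background, $\mathcal L:\mathcal X\to\mathcal Y$ is an isomorphism.*

*Proof.* **Type (S).** Here $\ell_q=\eta_q=\bar\eta=0$, so $\sigma=0$ and $z=-\bar b\pi$. Use the unknowns $(\pi,v/\bar b)$, and divide $\mathcal L_2$ and $\mathcal L_3$ by $\bar b$. The result is $\mathcal M$ with $A=m\bar b$ and $B=\bar b/\bar q$.

**Type (F): the index is zero.** All coefficients depend only on $x$. We have

$$z=\bar b(\sigma-\pi),\qquad \partial_x\sigma+\ell_q\bar b\,\sigma=\ell_q\bar b\,\pi,\qquad \sigma(0,\cdot)=0.$$

Solving this ODE shows that $z\mapsto\pi$ is an automorphism of $X$. It also shows that $\pi\mapsto(\sigma,\partial_x\sigma)$ is bounded from $X$ to $X^2$. Put

$$c=\sqrt{1-\bar M^2},\qquad \omega=e^{-I\bar\eta},\qquad \xi=I(1/c),\qquad \hat v=\omega v,\qquad \hat\pi=c\,\omega\bar b\,\pi.$$

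Then

$$\omega\bar q\,\mathcal L_1=\operatorname{div}\hat v-\partial_\xi\hat\pi+\mathcal K\hat\pi,\qquad c\,\omega\,\mathcal L_2=\partial_\xi\hat v+\nabla\hat\pi,$$

where $\mathcal K:X\to X$ is bounded. By Lemma 5(a), $\mathcal K$ is compact as a map into $Z$. Up to isomorphisms, $\mathcal L$ is thus a compact perturbation of $\mathcal M$ with $A=B=1$. It is therefore Fredholm of index zero.

**Type (F): the kernel is trivial.** Let $\mathcal L(z,v)=0$. Let $\psi$ be an eigenfunction, $-\Delta\psi=\lambda\psi$ with $\lambda\ge0$, satisfying the Neumann condition if $\Sigma$ has a boundary. Define

$$U_1=-m\int_\Sigma z\psi,\qquad U_2=\int_\Sigma\sigma\psi,\qquad U_3=-\int_\Sigma v\cdot\nabla\psi.$$

These functions are continuous on $[0,L]$ and $C^1$ for $x<L$. Test $\mathcal L_1=0$ and $\partial_x\sigma=-\ell_qz$ against $\psi$, and test $\mathcal L_2=0$ against $\nabla\psi$. Using $v\cdot\nu=0$, we find

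$$U'=\mathsf C(x)\,U,\qquad
\mathsf C=\begin{pmatrix}(\ell_q-\eta_q)/m&0&1/\bar q\\ \ell_q/m&0&0\\ \lambda/m&\lambda\bar b&\bar\eta\end{pmatrix}.\tag{14}$$

The boundary conditions are

$$U_2(0)=U_3(0)=0,\qquad \Big(U_2+\frac{U_1}{m\bar b}\Big)(L)=0.\tag{15}$$

By (5), all off-diagonal entries of $\mathsf C$ are nonnegative. Choose $K$ so that all entries of $\mathsf C+K\,\mathrm{Id}$ are nonnegative.

Suppose $U_1(0)>0$. Picard iteration for $e^{Kx}U$ gives $e^{Kx}U(x)\ge U(0)$ componentwise. Thus $U_1(L)>0$ and $U_2(L)\ge0$, which contradicts (15). Replacing $U$ by $-U$ excludes $U_1(0)<0$. Hence $U(0)=0$ and $U\equiv0$.

The eigenfunctions are complete, so $z=0$. Then $\pi=0$ and $\partial_xv=\bar\eta v$, so $v=0$. ∎

**Remark.** For Mach-dependent friction, (5) cannot simply be dropped from Proposition 9. Take $\vartheta=1$ and a background with constant coefficient $\mu_0>0$. The law $\bar\mu=\mu_0e^{-\tau(t-\bar q(x)^2)}$ has the same background, and $\ell_q\to-\infty$ uniformly as $\tau\to\infty$. For $\lambda=0$ and $U(0)=(1,0,0)$, system (14) gives $U_2=U_1-1$ and $U_1(L)\to0$. The exit expression in (15) is positive at $\tau=0$ and tends to $-1$. So $\mathcal L$ has a kernel for some $\tau$.

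## 7. Proof of Theorem 1

**Step 1: exit pressure as a function of the label.** By Lemma 6, Proposition 9 and the implicit function theorem, the equation

$$\mathcal N(z,\tilde v;\mathsf d)=(0,0,0,g)\tag{16}$$

has a locally unique small solution $\mathcal S(\mathsf d,g)\in\mathcal X$, for $\mathsf d$ near $\bar{\mathsf d}$ and $g$ small in $T$. The map $\mathcal S$ is $C^1$, and

$$\|\mathcal S(\mathsf d,g)\|_{\mathcal X}\le C(\varepsilon+\|g\|_T).\tag{17}$$

Apply the same argument in the weighted scale with exponents $(\alpha/2,\alpha)$. There the solution space is $X_*$ and the trace space is $C^\alpha(\bar\Sigma)$. We obtain a solution map $\mathcal S_*$, which is Lipschitz for $g$ in a fixed ball $\mathcal B_*\subset C^\alpha$ about zero. Since $X\subset X_*$, by (10) and interpolation, local uniqueness gives $\mathcal S=\mathcal S_*$ after shrinking the domain of $\mathcal S$.

Write $Y_g$ for the corresponding map in (11). We may assume $\|Y_g-a\|_{C^{k,\alpha}}\le1$ on the domain of $\mathcal S$.

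**Step 2: the actual exit condition.** Let $g_1=\log(p_1/\bar p(L))$, so that $\|g_1\|_{C^{k,\alpha}}\le C\varepsilon$. The exit condition is

$$g=\Phi(g):=g_1\circ Y_g(L,\cdot).$$

For $g,g'\in\mathcal B_*$ we have, at $x=L$,

$$\Phi(g)-\Phi(g')=\int_0^1(\nabla g_1)\big(Y_{g'}+\tau(Y_g-Y_{g'})\big)\,d\tau\cdot(Y_g-Y_{g'}).$$

The maps $Y_g$ are uniformly Lipschitz, so the integral is $O(\varepsilon)$ in $C^\alpha$. Hence, for small $\varepsilon_0$,

$$\|\Phi(g)-\Phi(g')\|_{C^\alpha}\le C\varepsilon\|g-g'\|_{C^\alpha}\le\tfrac12\|g-g'\|_{C^\alpha}.\tag{18}$$

On the domain of $\mathcal S$ we also have $\|\Phi(g)\|_T\le C_1\varepsilon$, with $C_1$ independent of $g$. So $\Phi$ maps the ball $\{\|g\|_T\le C_1\varepsilon\}$ into itself. This ball is complete in the $C^\alpha$ metric, so it contains a fixed point. By (18), this is the only fixed point in $\mathcal B_*$.

**Step 3: return to the duct.** At the fixed point, (17) and Lemma 5(c) give $\|Y-a\|_{C^{k,\alpha}(\bar\Omega)}\le C\varepsilon$. We claim that $\Psi(x,a)=(x,Y(x,a))$ is a $C^{k,\alpha}$ diffeomorphism from $\bar\Omega$ onto $\bar\Omega_\phi$. This is clear in the periodic case.

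In the walled case, $Y(x,\cdot)$ extends to a diffeomorphism of the plane that is $C^1$-close to the identity. The equation $\mathcal N_3=0$ says that $\partial_x[\phi(x,Y)]=0$ on $\Gamma$. Thus $\phi(x,Y)=0$ on $\Gamma$. The set $\{\phi(x,\cdot)=0\}$ is a small normal graph over $\partial\Sigma$. Each component of $\partial\Sigma$ is mapped injectively into the nearby closed curve, and therefore onto it. Hence $Y(x,\Sigma)=\{\phi(x,\cdot)<0\}$, which proves the claim.

Put $E=E_0e^{-2I\eta}\in C^{k,\alpha}(\bar\Omega)$, and transfer $V,P,E$ to $\Omega_\phi$ by $\Psi$. Since $\Psi$ preserves $x$, composition with $\Psi^{\pm1}$ is bounded on $X$. Define

$$u=\sqrt{2E}\,V,\qquad p=P(1-t)^n,\qquad \rho=\frac{np}{E(1-t)}.$$

Equations (8) and (9) hold, so Lemma 4 gives (1). The inlet conditions follow from (11), the slip condition from $\mathcal N_3=0$, and the exit condition from $g=\Phi(g)$.

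Estimate (6) follows from (17) and Lemma 5. For type (S) we also use that composition with $\Psi$ changes the smooth background by $O(\varepsilon)$ in $C^{k,\alpha}$. In particular, the flow is subsonic. The entropy is a smooth function of $(E,P)$, so it lies in $C^{k,\alpha}$. The formula for $E$ gives (7).

**Step 4: uniqueness.** Consider a classical solution with $\|V-\bar V\|_{X_*}\le r$. For small $r$ we have $q>0$ and $\|w\|_{X_*}\le Cr$. Extend $w$ across the wall, at fixed $x$, with comparable norm. Then

$$\|w(x,\cdot)\|_{C^{1,\alpha/2}}\le Cr(L-x)^{\alpha/2-1},$$

which is integrable in $x$. By Gronwall's inequality, the flow
$$\partial_xY=w(x,Y),\qquad Y(0,a)=a,$$
satisfies $\|Y-a\|_{C^{1,\alpha/2}(\bar\Omega)}\le Cr$. The wall is invariant under this flow, by the slip condition and uniqueness for the ODE. So $(x,a)\mapsto(x,Y)$ maps $\bar\Omega$ diffeomorphically onto $\bar\Omega_\phi$.

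Pull the solution back to $\Omega$. By Lemma 4 it has the form (11), with $\|(z,\tilde v)\|_{X_*}\le C(r+\varepsilon)$. It solves (16) with $g=g_1\circ Y(L,\cdot)$, and $\|g\|_{C^\alpha}\le C\varepsilon$.

For small $r$ and $\varepsilon_0$ it therefore equals $\mathcal S_*(\mathsf d,g)$. Then $g$ is a fixed point of $\Phi$ in $\mathcal B_*$, so it is the one found in Step 2. This determines $V$, $P$ and $Y$, and (8) determines $E$. Finally, decrease $\varepsilon_0$ so that the constructed solution satisfies $\|V-\bar V\|_{X_*}\le r$. ∎

## 8. Proof of Theorem 3

**A necessary condition for $C^1$ regularity.** On the wall $|y|=1$ we have $y\cdot u'=0$. Differentiate this along streamlines and use $\rho u^0Du'=-\nabla p$. For $x<L$ this gives

$$\partial_\nu p=\rho|u'|^2\quad\text{on the wall}.$$

Suppose $p\in C^1(\bar\Omega)$, and $p_1$ is constant near $\partial\Sigma$. Letting $x\to L$ shows that $u'=0$ on the exit edge $\{L\}\times\partial\Sigma$. We choose $g$ so that this fails.

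**Reduction to the linear problem.** For $g\in C^\beta(\bar\Sigma)$, let $(z,v)=\mathcal L^{-1}(0,0,0,g)$ and put $\Lambda g=v(L,\cdot)$. Then $\Lambda$ is bounded from $C^\beta$ to $(C^\beta)^2$.

For $g\in C_c^\infty(\Sigma)$ and $p_1=\bar p(L)e^{\epsilon g}$, the fixed point of Step 2 is
$$\epsilon\,g\circ Y(L,\cdot)=\epsilon g+O(\epsilon^2)\quad\text{in }C^\beta.$$
Since $\mathcal S$ is $C^1$, the nonlinear solution satisfies $v(L,\cdot)=\epsilon\Lambda g+o(\epsilon)$, uniformly in the label $a$. Also $Y(L,\cdot)$ preserves $\partial\Sigma$. It thus suffices to find $g\in C_c^\infty(\Sigma)$ with $\Lambda g\not\equiv0$ on $\partial\Sigma$.

**The action of $\Lambda$ on eigenfunctions.** Let $\psi$ be a Neumann eigenfunction with $\lambda>0$. Solve (14) with $U_1(0)>0$ and $U_2(0)=U_3(0)=0$. As in Section 6, $U_1>0$ and $U_2\ge0$. The third equation then gives $U_3(L)>0$.

Normalize $U$ so that $(U_2+U_1/(m\bar b))(L)=1$. Then
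$$z=-\frac{U_1}{m}\psi,\qquad v=-\frac{U_3}{\lambda}\nabla\psi$$
solves $\mathcal L(z,v)=(0,0,0,\psi)$. Hence $\Lambda\psi=-h\nabla\psi$ for a constant $h>0$ depending on $\lambda$.

**Choice of $g$.** The disc has infinitely many Neumann eigenfunctions of the form $\psi_j=R_j(|y|)\cos\theta$, with $R_j(1)=1$, where $\theta$ is the polar angle. Let $h_j$ be the corresponding constants.

The $h_j$ are not all equal. Otherwise the boundedness of $\Lambda$ would give $\|\nabla f\|_{C^\beta}\le C\|f\|_{C^\beta}$ on the infinite-dimensional span of the $\psi_j$. That contradicts the compactness of $C^{1,\beta}\subset C^\beta$.

Choose $i,j$ with $h_i\ne h_j$, and put $g_0=\psi_i-\psi_j$. On $\partial\Sigma$ we have $g_0=0$, while the tangential component of $\Lambda g_0$ is $(h_i-h_j)\sin\theta\not\equiv0$.

Cutting $g_0$ off near $\partial\Sigma$ gives functions in $C_c^\infty(\Sigma)$ that are uniformly Lipschitz and converge uniformly to $g_0$. Since $\beta<1$, they converge in $C^\beta$. By the continuity of $\Lambda$, one of them satisfies $\Lambda g\not\equiv0$ on $\partial\Sigma$. ∎
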